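\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Circularity of permuted Haar unitary matrices]{Permuted Haar unitary matrices:\\ a criterion for circularity, strong convergence and the circular law}
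\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the sequences of entry permutations $(\sigma_N)_N$ for which the permuted Haar unitary matrix $U_N^{\sigma_N}$ is asymptotically circular and free from $U_N$: the proportion of rectangles that $\sigma_N$ maps to rectangles must tend to zero. The same condition is equivalent to strong convergence to a circular element, to $\|U_N^{\sigma_N}\|\to2$, and to the circular law for the eigenvalues. With no condition on the permutations, we show that almost surely the norm is at most $2+o(1)$, the spectral radius tends to $1$, and the eigenvalue distribution converges to the Brown measure of the limit in $*$-moments whenever that limit exists.
\end{abstract}
\maketitle

\section{Introduction}

Let $U_N$ be an $N\times N$ Haar unitary matrix and let $\sigma_N$ be a permutation of $[N]^2$, where $[N]=\{1,\dots,N\}$. The permuted matrix $X_N=U_N^{\sigma_N}$ is defined by $[X_N]_{i,j}=[U_N]_{\sigma_N(i,j)}$. In this paper we determine when $X_N$ has the asymptotic moments, norm and eigenvalue distribution of a Ginibre matrix.

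Freeness produced by entry permutations goes back to Mingo and Popa \cite{MP}, who treated the transpose. General permutations were studied for Gaussian and Wigner matrices in \cite{Po1,Au}, and for Haar unitary matrices by Mingo, Popa and Szpojankowski \cite{MPS}. The main theorem of \cite{MPS} assumes a condition (C): only $o(N^3)$ pairs of positions share a row or a column both before and after the permutation. It concludes that $(U_N,X_N)$ converges in $*$-moments to $(u,c)$, where $u$ is a Haar unitary and $c$ is a circular element $*$-free from $u$. The proof uses two consequences of (C). Condition (C1), recalled in Section \ref{sec:background}, gives circularity. Condition (C2), that only $o(N^2)$ positions remain in their row or column, is then added to obtain freeness. Partial transposes were studied further in \cite{MPS2}, and permuted powers of $U_N$ in \cite{Po2}. These results concern moments. On the side of eigenvalues, the circular law for real matrices shuffled by a uniformly random permutation is proved in \cite{ACW}.

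Say that $\sigma$ \emph{preserves the rectangle} $(i,j,k,l)\in[N]^4$ if there are $a,b,a',b'$ with
\[
\sigma(i,j)=(a,b),\quad\sigma(i,l)=(a,b'),\quad\sigma(k,j)=(a',b),\quad\sigma(k,l)=(a',b').
\]
Let $\rho_\parallel(\sigma)$ be the proportion of quadruples with this property. With $\top(a,b)=(b,a)$, put
\[
\rho_\times(\sigma)=\rho_\parallel(\top\circ\sigma),\qquad\rho(\sigma)=\rho_\parallel(\sigma)+\rho_\times(\sigma).
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
For any sequence $(\sigma_N)_N$, the following are equivalent.
\begin{enumerate}
\item $\rho(\sigma_N)\to0$.
\item $(\sigma_N)_N$ satisfies \emph{(C1)}.
\item $\E\tr\big((X_N^*X_N)^2\big)\to2$.
\item $X_N$ converges in $*$-moments to $c$.
\item Almost surely, $(U_N,X_N)$ converges in $*$-moments to $(u,c)$.
\item Almost surely, $X_N$ converges strongly to $c$.
\item Almost surely, $\|X_N\|\to2$.
\item Almost surely, the empirical eigenvalue distribution of $X_N$ converges weakly to the uniform measure on the unit disc.
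\item Almost surely, $|\det X_N|^{1/N}\to e^{-1/2}$.
\end{enumerate}
\end{theorem}

Thus (C2) can be dropped from the theorem of \cite{MPS}, and the remaining hypothesis is necessary. Several of the implications come from estimates that require no hypothesis.

\begin{theorem}\label{thm:all}
For every sequence $(\sigma_N)_N$ the following hold almost surely.
\begin{enumerate}
\item $\|X_N\|\le2-\frac1{24}\rho(\sigma_N)+o(1)$.
\item $\frac1N\log|\det X_N|\ge-\frac12+\frac14\rho(\sigma_N)-o(1)$.
\item The spectral radius of $X_N$ tends to $1$.
\item If $X_N$ converges in $*$-moments to $x$, then its empirical eigenvalue distribution converges weakly to the Brown measure of $x$.
\end{enumerate}
\end{theorem}

A uniform norm bound with constant $\sqrt{27}$ is stated in \cite[Corollary 3.6]{MPS}, where it is also noted that the constant cannot be less than $2$. Part (1) attains this value. The constant $1/4$ in (2) is optimal (Example \ref{ex:pt}). We have not optimized $1/24$.

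Next consider $k$ sequences of permutations $\sigma_1,\dots,\sigma_k$, with the index $N$ suppressed, and let $\sigma_0=\id$. Define the $N\times N$ matrices $K^r_{st}=\E[U^{\sigma_s}(U^{\sigma_t})^*]$ and $K^c_{st}=\E[(U^{\sigma_s})^*U^{\sigma_t}]$. Their entries are
\[
[K^r_{st}]_{i,i'}=\tfrac1N|\{j:\sigma_s(i,j)=\sigma_t(i',j)\}|,\qquad
[K^c_{st}]_{j,j'}=\tfrac1N|\{i:\sigma_s(i,j)=\sigma_t(i,j')\}|.
\]
Let $u,c_1,\dots,c_k$ be $*$-free, with $c_1,\dots,c_k$ circular, and write $\|A\|_2^2=\tr(A^*A)$.

\begin{theorem}\label{thm:tuple}
\emph{(1)} The tuple $(U,U^{\sigma_1},\dots,U^{\sigma_k})$ converges in $*$-moments to $(u,c_1,\dots,c_k)$ if and only if $\rho(\sigma_s)\to0$ for $1\le s\le k$, and $\|K^r_{st}\|_2+\|K^c_{st}\|_2\to0$ for $1\le s<t\le k$. The convergence then holds almost surely.

\emph{(2)} If $\rho(\sigma_s)\to0$ for $1\le s\le k$, and the operator norms of $K^r_{st}$ and $K^c_{st}$ tend to zero for $0\le s<t\le k$, then the convergence is almost surely strong.
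\end{theorem}

We do not claim that the operator norm condition in (2) is necessary. It cannot be omitted, however: Example \ref{ex:fail} shows that the pair $(U_N,X_N)$ can fail to converge strongly even under (C).

Freeness without circularity is governed by one half of $\rho$.

\begin{theorem}\label{thm:free}
We have $\rho_\parallel(\sigma_N)\to0$ if and only if $U_N$ is asymptotically $*$-free from $\{X_N\}\cup\mathcal D_N$ for every sequence $\mathcal D_N$ of tuples of deterministic matrices, of fixed length and uniformly bounded norm.
\end{theorem}

Table \ref{table} lists the basic examples.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Entry permutation & $\rho_\parallel$ & $\rho_\times$ & Theorem \ref{thm:main}(1) holds\\
\hline
Identity & $1$ & $N^{-2}$ & no\\
Transpose & $N^{-2}$ & $1$ & no\\
Partial transpose, $b^2$ blocks of size $d$ & $d^{-2}$ & $b^{-2}$ & iff $b,d\to\infty$\\
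Mixing map & $N^{-1}$ & $N^{-1}$ & yes\\
$(i,j)\mapsto(i,i+j\bmod N)$ & $N^{-1}$ & $N^{-2}$ & yes\\
\hline
\end{tabular}
\smallskip
\caption{Proportions of preserved rectangles.}\label{table}
\end{table}

We now describe the methods and their relation to earlier work. The strong convergence theorem for Haar unitary matrices \cite{CM} treats polynomials in Haar and deterministic matrices, and in general $X_N$ is not such a polynomial of bounded length. We regard $X_N$ as a multiplication operator and split it into parts that raise and lower the degree of polynomials on the unitary group. These parts satisfy approximate Cuntz--Toeplitz relations, with a defect controlled by $\rho$. Matrices of creation operators were studied by Shlyakhtenko \cite{Sh1}. Deducing strong convergence from such relations in an ultraproduct is an idea that appears in \cite{Sh2} and, for Toeplitz--Pimsner algebras, in \cite{GK}. The task here is to establish the relations for Haar measure.

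For eigenvalues we use plurisubharmonicity to compare $X_N$ with a small Gaussian perturbation, which regularizes the determinant as in \'Sniady's work \cite{Sn}. Convergence to the Brown measure was recently proved for Ginibre polynomials by Han \cite{Han}, and for GUE polynomials by Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ}. The latter paper is the closest to our Section \ref{sec:eig}. It combines a holomorphic rotation of Gaussian matrices with a Cartan-type estimate. Our almost sure bound follows the same scheme along a different holomorphic curve.

Section \ref{sec:background} collects background. Section \ref{sec:fock} proves the approximate relations and the norm bound. Section \ref{sec:dist} proves Theorems \ref{thm:tuple} and \ref{thm:free}. Section \ref{sec:eig} treats eigenvalues and completes the proofs of Theorems \ref{thm:main} and \ref{thm:all}. Sections \ref{sec:ex} and \ref{sec:random} discuss examples and random permutations.

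\section{Background and notation}\label{sec:background}

We write $\tr=\frac1N\Tr$, $\|\cdot\|$ for the operator norm and $\|A\|_\HS^2=\Tr A^*A$. Convergence in $*$-moments refers to $\E\circ\tr$, unless it is said to be almost sure. Strong convergence means that the normalized trace and the norm of every $*$-polynomial converge. Asymptotic freeness means freeness in every subsequential limit. Matrices of different sizes may be coupled arbitrarily.

\subsection{Rectangles}
For $\alpha\in[N]^2$ let $e_\alpha$ be the matrix unit and $B_\alpha=e_{\sigma^{-1}(\alpha)}$, so that $U^\sigma=\sum_\alpha u_\alpha B_\alpha$. For every matrix $D$,
\begin{equation}\label{eq:basis}
\sum_\alpha B_\alpha^*DB_\alpha=\sum_\alpha B_\alpha DB_\alpha^*=\Tr(D)I.
\end{equation}
Define two $N^2\times N^2$ matrices, each of Hilbert--Schmidt norm $1$, by
\[
M_c=\frac1N\sum_{i,j}B_{ij}\otimes e_{ij},\qquad M_r=\frac1N\sum_{i,j}B_{ij}\otimes e_{ji}.
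\]
Let $Z_\parallel(\sigma)$ count the quadruples $(i,j,k,l)$ such that $\sigma(i,j)$ lies in the row of $\sigma(i,l)$ and in the column of $\sigma(k,j)$. Put $Z(\sigma)=Z_\parallel(\sigma)+Z_\parallel(\top\circ\sigma)$. Condition (C1) of \cite{MPS} is $Z(\sigma_N)=o(N^4)$.

\begin{lemma}\label{lem:rect}
We have $\Tr\big((M_c^*M_c)^2\big)=\rho_\parallel$ and $\Tr\big((M_r^*M_r)^2\big)=\rho_\times$. Moreover $\rho\le Z/N^4\le2\rho^{1/4}$, and for all matrices $A,A'$,
\begin{equation}\label{eq:bilinear}
\big|\E\tr(U^\sigma AU^*A')\big|=\Big|\frac1{N^2}\sum_{p,d}[A'B_{pd}A]_{pd}\Big|\le\|M_c\|\,\|A\|_2\|A'\|_2.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $NM_c$ is the biadjacency matrix of the bipartite graph in which $(i,a)$ is joined to $(j,b)$ when $\sigma(i,j)=(a,b)$. Closed walks of length four starting on the first side are the preserved rectangles. This gives the first identity, and hence $\|M_c\|\le\rho_\parallel^{1/4}$.

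Let $d(i,a)$ and $d'(j,b)$ be the degrees in this graph. They are at most $N$, and there are $N^2$ edges. So each degree vector has Euclidean norm at most $N^{3/2}$, and
\[
N^4\rho_\parallel\le Z_\parallel=\sum_{\text{edges}}d(i,a)d'(j,b)=\ip{NM_cd'}{d}\le N^4\|M_c\|.
\]
Replacing $\sigma$ by $\top\circ\sigma$ replaces $M_c$ by $M_r$. Finally, the equality in \eqref{eq:bilinear} follows from $\E u_\alpha\bar u_{\alpha'}=\delta_{\alpha\alpha'}/N$. Its middle term is $1/N$ times the bilinear form of $M_c$, evaluated on the vectors of entries of $A'$ and $A$.
\end{proof}

\subsection{Integration on the unitary group}
For $m\le N$ the Weingarten formula \cite{CS} reads
\[
\E\prod_{k=1}^mu_{i_kj_k}\bar u_{i'_kj'_k}=\sum_{\pi,\pi'\in S_m}\Wg(\pi^{-1}\pi')\prod_{k=1}^m\delta_{i_k,i'_{\pi(k)}}\delta_{j_k,j'_{\pi'(k)}}.
\]
In the group algebra, $\sum_\pi\Wg(\pi)\pi=\prod_{k=1}^m(N+J_k)^{-1}$, where the Jucys--Murphy elements $J_k=\sum_{i<k}(i\,k)$ commute \cite{No}. Expanding in geometric series gives
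\begin{equation}\label{eq:wgl1}
\sum_{\pi\in S_m}|N^m\Wg(\pi)-\delta_{\pi,e}|\le\prod_{k<m}(1-k/N)^{-1}-1.
\end{equation}
If $\xi=(\xi_{\alpha_1\dots\alpha_m})$ is a symmetric tensor and $S_m$ acts on its column indices only, then
\begin{equation}\label{eq:hol}
\E\Big|\sum\xi_{\alpha_1\dots\alpha_m}u_{\alpha_1}\cdots u_{\alpha_m}\Big|^2=m!\,\Big\langle\prod_{k=1}^m(N+J_k)^{-1}\xi,\xi\Big\rangle.
\end{equation}

For $m=2$ the two values of $\Wg$ are $1/(N^2-1)$ and $-1/(N(N^2-1))$. Put $X=U^\sigma$. In the expansion of $\E\Tr\big((X^*X)^2\big)$, the terms with $\pi=\pi'$ count $2N^3$ quadruples, and the other two terms count $N^4\rho_\parallel$ and $N^4\rho_\times$. Hence, for $N\ge2$,
\begin{equation}\label{eq:fourth}
\E\tr\big((X^*X)^2\big)=\frac{N^2}{N^2-1}\big(2-\rho(\sigma)\big).
\end{equation}

Haar measure satisfies a logarithmic Sobolev inequality with constant $O(1/N)$ for the Hilbert--Schmidt metric \cite{MM}. In particular, for real $f$, $L$-Lipschitz in the second inequality,
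\begin{equation}\label{eq:conc}
\operatorname{Var}f\le\frac CN\E|\nabla f|^2,\qquad\E e^{t(f-\E f)}\le e^{Ct^2L^2/N}\quad(t\in\mathbb R).
\end{equation}

\subsection{The free model}\label{sec:model}
Let $\cA$ be a set of $2k$ labels with a fixed-point-free involution $a\mapsto\bar a$. Consider the Hilbert space with orthonormal basis the formal words
\[
u^{m_0}s_{a_1}u^{m_1}\cdots s_{a_q}u^{m_q}\Omega,\qquad q\ge0,\ m_i\in\mathbb Z,\ a_i\in\cA.
\]
The operators $u$ and $s_a$ act by left multiplication. This space is the free product of $\ell^2(\mathbb Z)$ with a full Fock space. So, in the state given by $\Omega$, $u$ is a Haar unitary and the elements $s_a+s_{\bar a}^*$, one for each pair $\{a,\bar a\}$, form a free circular family $*$-free from $u$; see \cite{VDN}. By induction on $q$, the vector $\Omega$ is cyclic for the $*$-algebra that these elements generate. Their polynomials therefore have the norms of the reduced free product.

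We use the universal property of the Toeplitz algebra of a correspondence \cite[Theorem 3.4]{Pi} in the following form. If $\tilde u$ is unitary and
\begin{equation}\label{eq:toeplitz}
\tilde s_a^*\tilde u^m\tilde s_b=\delta_{ab}\delta_{m0}\qquad(a,b\in\cA,\ m\in\mathbb Z),
\end{equation}
then $\|P(\tilde u,\tilde s)\|\le\|P(u,s)\|$ for every $*$-polynomial $P$. The same holds for polynomials in $\tilde s$ alone under the relations $\tilde s_a^*\tilde s_b=\delta_{ab}$.

\section{Creation operators for permuted Haar unitary matrices}\label{sec:fock}

Let $\cP_m\subset L^2(U(N))$ be the space of polynomials of degree at most $m$ in the $u_\alpha$ and $\bar u_\alpha$, and let $\cH_m=\cP_m\ominus\cP_{m-1}$. Multiplication by $u_\alpha$ or $\bar u_\alpha$ changes this grading by at most one. By the symmetry $U\mapsto-U$, it changes it by exactly one.

A \emph{letter} is a pair $a=(\sigma,\varepsilon)$ with $\varepsilon=\pm$, and $\bar a=(\sigma,-\varepsilon)$. Put $X_a=U^\sigma$ and $B^a_\alpha=B_\alpha$ if $\varepsilon=+$, and take adjoints if $\varepsilon=-$. Let $L_a$ be the degree-raising part of $X_a$, acting on $\C^N\otimes\bigcup_m\cP_m$. Then
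\[
X_a=L_a+L_{\bar a}^*.
\]
Put $K_{ab}=\E[X_a^*X_b]$. Let $(\nu_a^r,\nu_a^c)$ be $(\|M_r\|,\|M_c\|)$ if $\varepsilon=+$, and $(\|M_c\|,\|M_r\|)$ if $\varepsilon=-$.

From now on $n=\lfloor N^{1/4}\rfloor$. In this section all degrees are at most $3n$, and every $o(1)$ is uniform in the degree, the permutations and the unit vectors involved. The section is devoted to the following result.

\begin{proposition}\label{prop:fock}
Let $\xi\in\C^N\otimes\cP_{2n}$ be a unit vector, and let $a=(\sigma,\varepsilon)$ and $b$ be letters.

$1^{\mathrm o}$ For $D\in M_N(\C)$ with $\|D\|\le1$, we have $\|DL_a\xi\|\le\|D\|_2+o(1)$.

$2^{\mathrm o}$ $\|(L_a^*L_b-K_{ab})\xi\|\le\nu_a^r\nu_b^r+\nu_a^c\nu_b^c+o(1)$.

$3^{\mathrm o}$ $\|X_a\xi\|\le2-\rho(\sigma)/24+o(1)$.
\end{proposition}

We first describe $\cH_m$ by traceless tensors, the classical model for rational representations of the unitary group \cite{Ko}. Let $\cV=\C^2\otimes\C^N\otimes\C^N$, with orthonormal basis $f^\varepsilon_{ij}$. Each slot of $\cV^{\otimes m}$ carries a sign, a row index and a column index. Let $F_{kl}$ exchange the slots $k$ and $l$, let $\mathsf S$ be the symmetrization, and let $\mathrm{Sym}_m$ be its range.

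Let $\Pi^r_{kl}$ be the projection onto the tensors whose slots $k,l$ have opposite signs and whose row indices in these slots are in the state $N^{-1/2}\sum_ie_i\otimes e_i$. Define $\Pi^c_{kl}$ in the same way with column indices. For $t\in\{r,c\}$ put $\Lambda^t=\sum_{k<l}\Pi^t_{kl}$, and let $Q^t$ be the projection onto $\ker\Lambda^t$. The projections $\mathsf S,Q^r,Q^c$ commute. Put $Q=\mathsf SQ^rQ^c$ and let $E_m$ be its range.

For a letter $a$ of sign $\varepsilon$, define
\[
\lambda_a:\C^N\to\C^N\otimes\cV,\qquad\lambda_ah=N^{-1/2}\sum_\alpha B^a_\alpha h\otimes f^\varepsilon_\alpha.
\]
On $\C^N\otimes\cV^{\otimes m}$ this map creates a new slot, numbered $0$. On $\C^N\otimes\mathrm{Sym}_m$ put
\begin{equation}\label{eq:ell}
\ell_a=\sqrt{m+1}\;\mathsf S\lambda_a=\frac1{\sqrt{m+1}}\Big(1+\sum_{k=1}^mF_{0k}\Big)\lambda_a.
\end{equation}

\begin{lemma}\label{lem:exchange}
Let $\lambda,\lambda'$ be defined as $\lambda_a$ is, but from arbitrary families of matrices $(A_\alpha)$ and $(C_\alpha)$. Suppose that the maps $x\mapsto\sum x_\alpha A_\alpha$ and $x\mapsto\sum x_\alpha C_\alpha$, from $\ell^2$ to the Hilbert--Schmidt norm, have norms at most $\kappa$ and $\kappa'$. Then $\|\lambda^*F_{0k}\lambda'\|\le\kappa\kappa'/N$. Consequently, for $\|D\|\le1$,
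\begin{equation}\label{eq:gauss}
\ell_a^*\ell_b=K_{ab}+o(1),\qquad\ell_a^*D\ell_a=\tr(D)+o(1)
\end{equation}
in operator norm.
\end{lemma}

\begin{proof}
The operator $\lambda^*F_{0k}\lambda'$ acts only on $\C^N$ and slot $k$. Up to the identification of sign sectors, it is $\frac1N\sum_{\alpha,\gamma}A_\alpha^*C_\gamma\otimes|\gamma\rangle\langle\alpha|$. For vectors $x=(x_{\alpha j})$ and $y=(y_{\gamma l})$, $N$ times its sesquilinear form is
\[
\sum_{i,j,l}\Big[\sum_\gamma\overline{y_{\gamma l}}\,C_\gamma\Big]_{ij}\;\overline{\Big[\sum_\alpha\overline{x_{\alpha j}}\,A_\alpha\Big]_{il}}.
\]
By the Cauchy--Schwarz inequality this has modulus at most $\kappa'\|y\|\,\kappa\|x\|$.

By \eqref{eq:ell}, $\ell_a^*D\ell_b$ is the compression to symmetric tensors of $\lambda_a^*(1+\sum_kF_{0k})D\lambda_b$. The terms containing $F_{0k}$ contribute at most $m/N$. Finally $\lambda_a^*\lambda_b=K_{ab}$, and $\lambda_a^*D\lambda_a=\tr(D)$ by \eqref{eq:basis}.
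\end{proof}

\begin{lemma}\label{lem:harm}
There are unitary identifications $\cH_m\cong E_m$ under which $L_a=Q\ell_a+o(1)$ in operator norm, for all letters $a$.
\end{lemma}

\begin{proof}
For $\xi\in\cV^{\otimes m}$, let $\hat\xi$ be the polynomial obtained by substituting $f^+_\alpha\mapsto u_\alpha$, $f^-_\alpha\mapsto\bar u_\alpha$ and multiplying. Let $\Theta\xi$ be the projection of $(N^m/m!)^{1/2}\hat\xi$ onto $\cH_m$. Then $\Theta$ is onto $\cH_m$. It vanishes on $\ker\mathsf S$. It also vanishes on the range of each $\Pi^t_{kl}$, because there unitarity of $U$ lowers the degree of $\hat\xi$ by two. Hence $\Theta=\Theta Q$. Directly from the definitions,
\begin{equation}\label{eq:intertwine}
L_a\Theta=\Theta\,Q\ell_a\qquad\text{on }\C^N\otimes E_m.
\end{equation}

Let $\xi\in E_m$. In the Weingarten formula, a term that matches two row indices or two column indices of $\xi$ with each other vanishes. When $\hat\xi$ is integrated against a monomial of degree less than $m$, every term is of this kind. So $\hat\xi\in\cH_m$.

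Components of $\xi$ with different numbers of plus signs are orthogonal. So are their images, by invariance under $U\mapsto e^{i\theta}U$. Assume then that $\xi$ has $p$ plus signs and $q=m-p$ minus signs, and let $\xi'$ be its part with the plus signs in the first $p$ slots. We have $\hat\xi=\binom mp\hat\xi'$ and $\|\xi\|^2=\binom mp\|\xi'\|^2$. In $\E|\hat\xi'|^2$ only matchings in $S_p\times S_q$ survive. Using the symmetry of $\xi'$ we get
\[
\E|\hat\xi'|^2=p!\,q!\sum_{\pi\in S_p\times S_q}\Wg(\pi)\ip{\pi\xi'}{\xi'},
\]
where $\pi$ permutes column indices only. By \eqref{eq:wgl1}, $\|\Theta\xi\|^2=(1+O(m^2/N))\|\xi\|^2$. Thus $\Theta:E_m\to\cH_m$ is within $o(1)$ of the unitary in its polar decomposition. Since $\|\ell_a\|=1+o(1)$ by \eqref{eq:gauss}, the claim follows from \eqref{eq:intertwine}.
\end{proof}

It remains to measure the effect of $Q$. Fix $a=(\sigma,\varepsilon)$ and $t\in\{r,c\}$, and put $\beta_l=\lambda_a^*\Pi^t_{0l}\lambda_a$. This operator is the product of the projection onto the sign $-\varepsilon$ in slot $l$ with a positive matrix $\beta$, which acts on $\C^N$ and on the index of type $t$ in slot $l$. For $t=r$,
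\begin{equation}\label{eq:beta}
\beta=\sum_{i,i'}\beta^{ii'}\otimes e_{ii'},\qquad\beta^{ii'}=\frac1{N^2}\sum_j(B^a_{ij})^*B^a_{i'j}.
\end{equation}
For $t=c$, the two subscripts of $B^a$ exchange roles. So for $t=r,c$ respectively, $\beta$ equals $M_r^*M_r$, $M_c^*M_c$ if $\varepsilon=+$, and $M_cM_c^*$, $M_rM_r^*$ if $\varepsilon=-$. Therefore
\[
\|\beta\|=(\nu_a^t)^2\le1,\qquad\|\beta\|_\HS\le1,\qquad\sum_i\beta^{ii}=I/N,
\]
and the two values of $\Tr\beta^2$ add up to $\rho(\sigma)$. Let $\mathbf B^t_a=\sum_l\beta_l$, the sum running over all slots.

\begin{lemma}\label{lem:defect}
We have $\|\mathbf B_a^t\|\le(\nu_a^t)^2+o(1)$. For a unit vector $\xi\in\C^N\otimes E_m$,
\[
\|(1-Q^t)\ell_a\xi\|^2=\ip{\mathbf B_a^t\xi}{\xi}+o(1).
\]
\end{lemma}

\begin{proof}
For the first claim we may drop the sign projections, which only increases $\mathbf B_a^t$. For $k\ne l$, taking the trace over the three copies of $\C^N$ involved gives
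\[
\|\beta_k^{1/2}\beta_l^{1/2}\|^2\le\Tr(\beta_k\beta_l)=\Tr\big((I/N)^2\big)=1/N.
\]
The norm of $\sum_l\beta_l$ equals that of the block matrix $[\beta_k^{1/2}\beta_l^{1/2}]_{k,l}$. Hence it is at most $\|\beta\|+mN^{-1/2}$.

For the second claim we omit the superscript $t$ from $\Pi$ and $\Lambda$, and work on $m+1$ slots. Projections $\Pi,\Pi'$ attached to disjoint pairs commute. If the pairs share exactly one slot, then $\|\Pi\Pi'\|\le1/N$, and so $\Pi\Pi'+\Pi'\Pi\ge-(\Pi+\Pi')/N$. As in the usual argument for spectral gaps \cite{FNW}, summing gives $\Lambda^2\ge(1-2m/N)\Lambda$. For large $N$, the nonzero eigenvalues of $\Lambda$ are therefore at least $1/2$.

Since $\Pi_{kl}\xi=0$ for $k,l\ge1$, we have $\Lambda\lambda_a\xi=\sum_l\Pi_{0l}\lambda_a\xi$. Apply $\Lambda$ again. Pairs disjoint from $\{0,l\}$ contribute zero, and there are at most $2m^2$ overlapping terms. So $\|(\Lambda^2-\Lambda)\lambda_a\xi\|\le2m^2/N$. As $\Lambda$ commutes with $\mathsf S$, we get $\|(\Lambda^2-\Lambda)\ell_a\xi\|=O(m^{5/2}/N)=o(1)$. On the spectrum of $\Lambda$ we have $|\mathbf 1_{x>0}-x|\le2|x^2-x|$. Hence
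\[
\|(1-Q^t)\ell_a\xi\|^2+o(1)=\ip{\Lambda\ell_a\xi}{\ell_a\xi}=\sum_{l=1}^m\Big\langle\Big(1+\sum_{k=1}^mF_{0k}\Big)\lambda_a\xi,\ \Pi_{0l}\lambda_a\xi\Big\rangle.
\]
For $k\ne l$ we have $\Pi_{0l}F_{0k}\lambda_a\xi=F_{0k}\Pi_{kl}\lambda_a\xi=0$. For $k=l$, the vectors $F_{0l}\lambda_a\xi$ and $\Pi_{0l}\lambda_a\xi$ have opposite signs in slot $l$, so they are orthogonal. The remaining terms add up to $\ip{\mathbf B_a^t\xi}{\xi}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fock}]
We use the identification of Lemma \ref{lem:harm}. The estimates above concern operators that shift the degree by a fixed amount, so they extend to sums of vectors of different degrees.

Part $1^{\mathrm o}$ follows from \eqref{eq:gauss}, because $D$ commutes with $Q$.

For $2^{\mathrm o}$, write $1-Q^rQ^c=(1-Q^r)+Q^r(1-Q^c)$. For unit vectors $\xi,\xi'$ this gives
\[
|\ip{(1-Q)\ell_b\xi}{\ell_a\xi'}|\le\sum_t\|(1-Q^t)\ell_b\xi\|\,\|(1-Q^t)\ell_a\xi'\|\le\sum_t\nu_a^t\nu_b^t+o(1).
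\]
Combine this with \eqref{eq:gauss}.

We turn to $3^{\mathrm o}$. By $1^{\mathrm o}$, $\|X_a\xi\|\le2+o(1)$. Put $\delta=\max(0,2-\|X_a\xi\|)$. It suffices to show that $\Tr\beta^2\le12\delta+o(1)$ for each $t$. We take $t=r$, the other case being symmetric, and write $\mathbf B=\mathbf B^r_a$.

Since $\|L_a\xi\|\ge1-\delta-o(1)$, Lemma \ref{lem:defect} gives
\[
\ip{\mathbf B\xi}{\xi}\le1-\|L_a\xi\|^2+o(1)\le2\delta+o(1).
\]
Expanding $\|L_a\xi+L_{\bar a}^*\xi\|^2$ gives $\operatorname{Re}\ip{L_{\bar a}L_a\xi}{\xi}\ge1-2\delta-o(1)$. Now $Q\ell_{\bar a}Q=Q\ell_{\bar a}$, because $E_{m+1}\subset\cV\otimes E_m$. So the vector $\zeta=\ell_{\bar a}\ell_a\xi$, which has norm $1+o(1)$, satisfies $\|\zeta-\xi\|^2\le4\delta+o(1)$. As $\|\mathbf B\|\le1+o(1)$, we obtain
\begin{equation}\label{eq:upper}
\ip{\mathbf B\zeta}{\zeta}\le(\sqrt2+2)^2\delta+o(1)\le12\delta+o(1).
\end{equation}

For a lower bound, let $\theta\in\C^N\otimes\mathrm{Sym}_m$. Since $\ell_{\bar a}\theta$ is symmetric, \eqref{eq:ell} gives
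\begin{align*}
\ip{\mathbf B\ell_{\bar a}\theta}{\ell_{\bar a}\theta}&=\Big\|\beta_0^{1/2}\Big(1+\sum_kF_{0k}\Big)\lambda_{\bar a}\theta\Big\|^2\\
&\ge\ip{D\theta}{\theta}-2\sum_k|\ip{F_{0k}\lambda_{\bar a}\theta}{\beta_0\lambda_{\bar a}\theta}|,
\end{align*}
where $D=\lambda_{\bar a}^*\beta_0\lambda_{\bar a}\in M_N(\C)$. We have $0\le D\le1$, and $\tr D=\Tr\beta^2$ by \eqref{eq:beta}. The map $\beta_0\lambda_{\bar a}$ has the form considered in Lemma \ref{lem:exchange}, with the family $C_{ij}=\sum_{i'}\beta^{ii'}(B^a_{i'j})^*$. This family satisfies
\[
\Big\|\sum_{i,j}x_{ij}C_{ij}\Big\|_\HS\le\sum_{i,i'}\|\beta^{ii'}\|_\HS\Big(\sum_j|x_{ij}|^2\Big)^{1/2}\le\sqrt N\,\|x\|.
\]
So the subtracted sum is at most $2mN^{-1/2}\|\theta\|^2=o(1)\|\theta\|^2$. Taking $\theta=\ell_a\xi$ and using \eqref{eq:gauss}, we get $\ip{\mathbf B\zeta}{\zeta}\ge\Tr\beta^2-o(1)$. Together with \eqref{eq:upper}, this finishes the proof.
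\end{proof}

\begin{corollary}\label{cor:norm}
Let $Y$ be a fixed $*$-polynomial in finitely many permuted copies of $U$.
\begin{enumerate}
\item If $Y$ and $Y^*$ have norm at most $C_N$ on $\C^N\otimes\cP_n$, with $C_N$ bounded, then almost surely $\|Y\|\le C_N+o(1)$. In particular, Theorem \ref{thm:all}(1) holds.
\item For each fixed $q$ we have $\limsup_N\E\|U^{\sigma_N}\|^q\le2^q$. Moreover $\operatorname{Var}(\tr Y)=O(N^{-2})$, also when $Y$ involves bounded deterministic matrices.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $d\ge1$ bound the degree of $Y$ and put $p=\lfloor n/d\rfloor$. Applying $p$ alternating factors $Y,Y^*$ to the vectors $e_i\otimes1$ gives $\E\Tr\big((Y^*Y)^p\big)\le NC_N^{2p}$. Since $p/\log N\to\infty$, part (1) follows from Markov's inequality and the Borel--Cantelli lemma. The same estimate for $Y=U^{\sigma_N}$ gives the moment bound in (2). Entry permutations preserve the Hilbert--Schmidt norm, so $\E|\nabla\tr Y|^2=O(1/N)$. The variance bound now follows from \eqref{eq:conc}.
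\end{proof}

\section{Asymptotic distribution and strong convergence}\label{sec:dist}

\begin{proof}[Proof of Theorem \ref{thm:tuple}]
By \eqref{eq:fourth}, the conditions $\rho(\sigma_s)\to0$ are necessary in (1). We assume them from now on. Let $\cA$ be the set of the $2k$ letters $(\sigma_s,\pm)$ with $s\ge1$, and let $\iota=(\id,+)$. By Lemma \ref{lem:rect}, $\nu_a^t\to0$ for $a\in\cA$. Also $\nu_\iota^r=\nu^c_{\bar\iota}=1/N$. So Proposition \ref{prop:fock} gives, on $\C^N\otimes\cP_{2n}$,
\begin{equation}\label{eq:rel}
L_a^*L_b=K_{ab}+o(1)\qquad\text{for }a,b\in\cA\cup\{\iota,\bar\iota\},\text{ unless }a=b\in\{\iota,\bar\iota\}.
\end{equation}
Here $K_{aa}=I$, and $K_{ab}=0$ for letters of opposite signs. The other $K_{ab}$ are the matrices $K^r_{st},K^c_{st}$ and their adjoints. The parts of $U^*U=UU^*=1$ that preserve the degree give
\begin{equation}\label{eq:unit}
L_\iota^*L_\iota=1-L_{\bar\iota}L_{\bar\iota}^*,\qquad L_{\bar\iota}^*L_{\bar\iota}=1-L_\iota L_\iota^*.
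\end{equation}

We let all operators act on matrix-valued polynomials, with inner product $\E\tr(\zeta^*\xi)$. This representation is a multiple of the previous one. Let $\Omega$ be the constant function $I$.

For distinct $a,b\in\cA$ of the same sign, $X_a^*X_b\Omega=K_{ab}+L_{\bar a}L_b\Omega$ is an orthogonal sum. By \eqref{eq:rel},
\[
\E\|X_a^*X_b\|_2^2=\|K_{ab}\|_2^2+1+o(1).
\]
The corresponding moment of a free circular family is $1$. This completes the proof of necessity in (1).

For the remaining claims, fix a free ultrafilter $\omega$. In the ultraproduct of our Hilbert spaces, let $\cK$ be the closure of the set of classes of bounded sequences $(\xi_N)$ with $\deg\xi_N\le n+O(1)$. The $L_a$, $L_a^*$ and $K_{ab}$ induce bounded operators on $\cK$, for which we use the same symbols. On $\cK$, the relations \eqref{eq:rel} and \eqref{eq:unit} hold exactly, and $U=L_\iota+L_{\bar\iota}^*$ is unitary.

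Suppose that a closed subspace $\cK'\subset\cK$ is invariant under all the $L_a$ and $L_a^*$, and that $K_{ab}$ vanishes on it whenever $a\neq b$. Since $L_{\bar\iota}^*L_\iota=0$, we have
\[
U^m=\sum_{j=0}^mL_\iota^j(L_{\bar\iota}^*)^{m-j}\qquad(m\ge0).
\]
Also $L_a^*L_\iota=L_{\bar\iota}^*L_b=0$ on $\cK'$ for $a,b\in\cA$. Hence $U$ and $(L_a)_{a\in\cA}$ satisfy \eqref{eq:toeplitz} on $\cK'$.

\emph{Moments.} Assume the conditions in (1). By \eqref{eq:bilinear} with $A=I$ or $A'=I$, the matrices $K^r_{0t}$ and $K^c_{0t}$ also tend to zero in $\|\cdot\|_2$. Let $\cK'$ be the closed span of the vectors $L_{a_1}\cdots L_{a_q}\Omega$, where $q\ge0$ and $a_i\in\cA\cup\{\iota,\bar\iota\}$. For $a\ne b$, the operator $K_{ab}$ annihilates $\Omega$. By part $1^{\mathrm o}$ of Proposition \ref{prop:fock}, it also annihilates the range of every $L_{a_1}$. So it vanishes on $\cK'$. Induction on $q$, using \eqref{eq:rel}, \eqref{eq:unit} and $L_a^*\Omega=0$, shows that $\cK'$ is invariant under every $L_a^*$.

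Thus \eqref{eq:toeplitz} holds on $\cK'$. For $m\ge0$ we have $U^m\Omega=L_\iota^m\Omega$ and $U^{-m}\Omega=L_{\bar\iota}^m\Omega$. Hence $\ip{U^m\Omega}{\Omega}=\delta_{m0}$ and $L_a^*U^m\Omega=0$ for all $m\in\mathbb Z$ and $a\in\cA$. It follows that the vectors $U^{m_0}L_{a_1}U^{m_1}\cdots L_{a_q}U^{m_q}\Omega$, with $a_i\in\cA$, are orthonormal and span a copy of the model of Section \ref{sec:model}. Since $X_a=L_a+L_{\bar a}^*$ and $\omega$ is arbitrary, the $*$-moments converge as claimed. Corollary \ref{cor:norm}(2) makes the convergence almost sure.

\emph{Norms.} Under the conditions in (2) we can take $\cK'=\cK$. Let $P$ be a $*$-polynomial. The universal property in Section \ref{sec:model}, applied for every $\omega$, shows that $P(U,U^{\sigma_1},\dots,U^{\sigma_k})$ and its adjoint have norm at most $\|P(u,c_1,\dots,c_k)\|+o(1)$ on $\C^N\otimes\cP_n$. Corollary \ref{cor:norm}(1) gives the almost sure upper bound on the matrix norm. The lower bound follows from the almost sure convergence of moments, since the limiting trace is faithful.
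\end{proof}

\begin{corollary}\label{cor:strong}
If $\rho(\sigma_N)\to0$, then almost surely $X_N$ converges strongly to $c$.
\end{corollary}

\begin{proof}
Use only the two letters $a=(\sigma_N,+)$ and $\bar a$ in the last paragraph of the preceding proof. Since $K_{a\bar a}=0$ identically, $L_a$ and $L_{\bar a}$ are isometries with orthogonal ranges on all of $\cK$. Apply the universal property in its version without $\tilde u$.
\end{proof}

The next proof uses the Schwinger--Dyson characterization of a free Haar unitary, as in \cite{CGM}.

\begin{proof}[Proof of Theorem \ref{thm:free}]
Assume that $\rho_\parallel\to0$, so that $\|M_c\|\to0$. Let $w$ be a word in $U$, $X$, the deterministic matrices, and their adjoints. Let $\partial_{pq}$ be the complexified derivative for left translation in the direction $e_{pq}$. Then $\partial_{pq}U=e_{pq}U$ and $\partial_{pq}U^*=-U^*e_{pq}$. By invariance of Haar measure,
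\[
\E\,N^{-2}\sum_{p,q}\partial_{pq}[w]_{pq}=0.
\]
The factorizations $w=w_1Uw_2$ and $w=w_1U^*w_2$ contribute $\tr(w_1)\tr(Uw_2)$ and $-\tr(w_1U^*)\tr(w_2)$. The factorizations $w=w_1Xw_2$ and $w=w_1X^*w_2$ contribute, respectively,
\[
\frac1{N^2}\sum_{p,d}[w_1B_{pd}w_2U]_{pd}\qquad\text{and}\qquad-\frac1{N^2}\sum_{q,d}\overline{[w_2^*B_{qd}w_1^*U]_{qd}}.
\]
These two tend to zero in mean, by \eqref{eq:bilinear} and Corollary \ref{cor:norm}(2). By the variance bound in that corollary, every subsequential limit $\varphi$ satisfies
\[
\sum_{w=w_1uw_2}\varphi(w_1)\varphi(uw_2)=\sum_{w=w_1u^*w_2}\varphi(w_1u^*)\varphi(w_2).
\]
These equations determine $\varphi$ from its values on words without $u$ and $u^*$. Indeed, after a cyclic rotation and possibly an adjoint, any other word starts with $u$. The term with $w_1$ empty is then $\varphi(w)$. After the cancellation $\varphi(u\,w'u^*)=\varphi(w')$, all other terms involve words with fewer letters $u,u^*$.

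A Haar unitary that is $*$-free from the other variables satisfies the same equations. To see this, repeat the computation with a Haar matrix independent of $X$ and use Voiculescu's asymptotic freeness theorem \cite{VDN}. So $u$ is $*$-free from the other variables under $\varphi$.

Conversely, fix $\delta>0$ and use the degrees from the proof of Lemma \ref{lem:rect}. Let $A_{jb}$ be the indicator of $d'(j,b)\ge\delta N$, and let $A'_{ai}$ be the indicator of $d(i,a)\ge\delta N$. All row and column sums of these matrices are at most $1/\delta$, so their norms are too. Freeness forces $\E\tr(XAU^*A')\to0$. But this expectation is the proportion of edges whose two endpoints both have degree at least $\delta N$. It is therefore at least $Z_\parallel/N^4-\delta\ge\rho_\parallel-\delta$. Hence $\limsup\rho_\parallel\le\delta$ for every $\delta>0$.
\end{proof}

\section{Eigenvalues and determinants}\label{sec:eig}

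For a matrix $A$ with singular values $s_i$, and for $\eta>0$, put
\[
F(A)=\frac1N\log|\det A|,\qquad F_\eta(A)=\frac1N\sum_i\log\max(s_i,\eta).
\]
The function $F$ is plurisubharmonic and $F\le F_\eta$. By the Hoffman--Wielandt inequality for singular values, $|F_\eta(A)-F_\eta(A')|\le\eta^{-1}\|A-A'\|_2$.

\begin{proposition}\label{prop:det}
Let $X=U^\sigma$, $N\ge64$ and $p\ge1$. The following hold uniformly in $\sigma$ and $z\in\C$.

$1^{\mathrm o}$ $0\le\E F_\eta(X-z)-\E F(X-z)\le5\eta^{2/3}$ for every $\eta>0$.

$2^{\mathrm o}$ $\|F(X-z)-\E F(X-z)\|_{L^p}\le C_pN^{-1/6}$.

$3^{\mathrm o}$ $\E F(X-z)=\frac1{2N}\log\E|\det(X-z)|^2+O(N^{-1/6})$.
\end{proposition}

We use repeatedly a consequence of the maximum principle: a plurisubharmonic function that depends only on the moduli of its variables is nondecreasing in each modulus. Let $G$ be a complex Ginibre matrix with entries of variance $1/N$, independent of $U$. We use the standard bound $\E\|G\|\le3$.

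\begin{lemma}\label{lem:gin}
For deterministic $A$, for $\epsilon,\eta>0$ and for $p\ge2$,
\[
\E F(A+\epsilon G)\ge F_\eta(A)-\frac{2\eta^2}{\epsilon^2},\qquad\|F(A+\epsilon G)-\E F(A+\epsilon G)\|_{L^p}\le C_pN^{-1/2}.
\]
\end{lemma}

\begin{proof}
By unitary invariance we may take $A=\operatorname{diag}(s_i)$. Suppose that the $s_i$ smaller than $\eta$ are the last $k$. The expectation is plurisubharmonic in the diagonal entries of $A$ and depends only on their moduli. So it does not increase when the last $k$ entries are replaced by zero. By the sub-mean inequality, it does not increase when we then delete the entries of $G$ outside its last $k\times k$ block $G_k$.

The variable $N^k|\det G_k|^2$ is a product of independent Gamma variables of shapes $1,\dots,k$. The logarithm of the $j$-th has mean at least $\log j-1$. With $x=k/N$ and $k!\ge(k/e)^k$, we get
\[
\E F(A+\epsilon G)-F_\eta(A)\ge\frac x2\log\frac{\epsilon^2x}{e^2\eta^2}\ge-\frac{e\eta^2}{2\epsilon^2}.
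\]

For the second bound, condition on all rows but one. The determinant is then almost surely of the form $\gamma(g+b)$, with $\gamma\ne0$ and $g$ a standard complex Gaussian. The centered $L^p$ norm of $\log|g+b|$ is bounded uniformly in $b$. So revealing the rows one at a time gives martingale differences for $F$ of $L^p$ norm at most $C_p/N$. Burkholder's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
The law of $U+\epsilon G$ is invariant under left and right multiplication by unitaries. Thus $U+\epsilon G$ has the law of $VSW$, where $V,W$ are Haar unitary, $S$ is the diagonal matrix of singular values of $U+\epsilon G$, and $V,S,W$ are independent. On the other hand $(U+\epsilon G)^\sigma=X+\epsilon G^\sigma$, and $G^\sigma$ is again a Ginibre matrix independent of $X$.

$1^{\mathrm o}$ Consider the plurisubharmonic function
\[
g(s_1,\dots,s_N,z)=\E F\big((V\operatorname{diag}(s)W)^\sigma-z\big)\qquad\text{on }\C^{N+1}.
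\]
Phases of its variables can be absorbed into $V$, so it is nondecreasing in their moduli. If $\tau\ge1$ and $|s_i|\le\tau$ for all $i$, then
\[
g(s,z)\le g(\tau,\dots,\tau,\tau z)=\log\tau+\E F(X-z).
\]
Apply this to $S$, with $\tau=\max(1,\|S\|)$, and note that $\E\log\tau\le\epsilon\E\|G\|$. Together with Lemma \ref{lem:gin}, this gives
\[
\E F_\eta(X-z)-2\eta^2/\epsilon^2\le\E F(X+\epsilon G^\sigma-z)\le\E F(X-z)+3\epsilon.
\]
Now take $\epsilon=\eta^{2/3}$.

$2^{\mathrm o}$ We may assume $p\ge2$. Put $\eta=N^{-1/4}$, $\epsilon=N^{-1/2}$, $\eta'=N^{-3/4}$ and $m=\E F(X-z)$. By $1^{\mathrm o}$ and \eqref{eq:conc}, both $F_\eta(X-z)$ and $F_{\eta'}(X-z)$ are within $C_pN^{-1/6}$ of $m$ in $L^p$. Since $F\le F_\eta$, it remains to bound $(m-F(X-z))_+$.

Consider the random subharmonic function
\[
h(w)=F\big((VS^{-iw}W)^\sigma-z\big),\qquad w\in\C.
\]
For real $w$ the matrix $S^{-iw}$ is unitary. So, conditionally on $S$, $h(w)$ has the law of $F(X-z)$. At $w=i$ it has the law of $F(X+\epsilon G^\sigma-z)$. Lemma \ref{lem:gin}, applied conditionally on $X$ with the parameter $\eta'$, gives
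\begin{equation}\label{eq:center}
\|(m-h(i))_+\|_{L^p}\le C_pN^{-1/6}.
\end{equation}

The event $\mathcal G=\{\|S-1\|\le4\epsilon\}$ depends only on $S$ and has probability at least $1/4$. On $\mathcal G$, for $|w|\le4$, we have $\|S^{-iw}-1\|\le C\epsilon$. Therefore
\[
h(w)\le T:=F_\eta\big((VW)^\sigma-z\big)+C\epsilon/\eta,\qquad\text{where }\|T-m\|_{L^p}\le C_pN^{-1/6}.
\]

Every nonnegative superharmonic function $v$ on the disc $|w|<4$ satisfies
\begin{equation}\label{eq:harnack}
\|v\|_{L^p[0,1]}\le C_p\,v(i).
\end{equation}
To see this, use the Riesz decomposition \cite{Ra} and Minkowski's inequality to reduce to a positive harmonic function or a Green function with pole $\zeta$. Harnack's inequality handles the harmonic function and the poles with $|\zeta|>3$. For $|\zeta|\le3$, the left side of \eqref{eq:harnack} is bounded above and $v(i)$ is bounded below.

Apply \eqref{eq:harnack} to $v=T-h$ on $\mathcal G$. We obtain
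\begin{align*}
\mathbb P(\mathcal G)\,\E(m-F(X-z))_+^p&=\E\,\mathbf 1_{\mathcal G}\int_0^1(m-h(w))_+^p\,dw\\
&\le C_p\,\E\big(|T-m|+(m-h(i))_+\big)^p.
\end{align*}
By \eqref{eq:center}, this proves $2^{\mathrm o}$.

$3^{\mathrm o}$ One inequality is Jensen's. For the other, \eqref{eq:conc} gives
\[
\E|\det(X-z)|^2\le\E e^{2NF_\eta(X-z)}\le\exp\big(2N\,\E F_\eta(X-z)+C\eta^{-2}\big).
\]
Take $\eta=N^{-1/4}$ and use $1^{\mathrm o}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Part (1) was proved in Corollary \ref{cor:norm}.

(2) Let $\chi\in(\C^N)^{\otimes N}$ be the antisymmetric unit vector. The coefficient tensor of the determinant is $\chi\otimes\chi$, with one factor for the rows and one for the columns. So $\det X$ has as coefficient tensor the symmetric unit vector $\xi=\sigma^{\otimes N}(\chi\otimes\chi)$. Use \eqref{eq:hol}, the bound $0<N+J_k\le Ne^{J_k/N}$, and Jensen's inequality. This gives
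\[
\E|\det X|^2\ge\frac{N!}{N^N}\exp\Big(-\frac{N-1}2\,\vartheta\Big),\qquad\vartheta=\ip{T_c\xi}{\xi},
\]
where $T_c$ exchanges the column indices of the first two slots. Let $T_r$ do the same for the row indices, and let $\tilde T=(\sigma\otimes\sigma)^{-1}T_c(\sigma\otimes\sigma)$. The reduced density matrix of $\chi\otimes\chi$ on two slots is $(1-T_r)(1-T_c)/(N^2(N-1)^2)$. Counting fixed points,
\[
\Tr\tilde T=\Tr(\tilde TT_rT_c)=N^3,\qquad\Tr(\tilde TT_c)=N^4\rho_\parallel,\qquad\Tr(\tilde TT_r)=N^4\rho_\times.
\]
Hence
\[
\vartheta=\frac{2N^3-N^4\rho}{N^2(N-1)^2}=-\rho+O(1/N),
\]
and $\frac1{2N}\log\E|\det X|^2\ge-\frac12+\frac\rho4-o(1)$. Parts $2^{\mathrm o}$ and $3^{\mathrm o}$ of Proposition \ref{prop:det} and the Borel--Cantelli lemma finish the proof.

(3) A homogeneous holomorphic polynomial of degree $q$ lies in $\cH_q$, as one sees from the action $U\mapsto e^{i\theta}U$. So $X^n(e_i\otimes1)=L_a^n(e_i\otimes1)$ for $a=(\sigma,+)$. Proposition \ref{prop:fock} then gives $\E\|X^n\|_\HS^2\le N(1+o(1))^{2n}$. The spectral radius is therefore almost surely at most $1+o(1)$.

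For the lower bound, let $p_k$ be the sum of the principal $k\times k$ minors of $X$. Its symmetric coefficient tensor has squared norm $\binom Nk$. By \eqref{eq:hol},
\[
\E|p_k|^2\ge\prod_{j<k}\frac{N-j}{N+j}\ge(1-2k/N)^k\qquad(k\le N/2).
\]
The $p_k$ are mutually orthogonal, so $\E|\det(X-z)|^2\ge|z|^{2(N-k)}\E|p_k|^2$. Fix $0<R<1$. Choose $\gamma>0$ with $1-2\gamma>R^2$, and take $k=\lfloor\gamma N\rfloor$. By Proposition \ref{prop:det} and Minkowski's inequality, the mean of $F(X-z)$ over the circle $|z|=R$ is almost surely at least
\[
\log R+\frac\gamma2\log\frac{1-2\gamma}{R^2}-o(1).
\]
This mean would equal $\log R$ if all eigenvalues had modulus at most $R$. So the spectral radius eventually exceeds $R$.

(4) By Corollary \ref{cor:norm}(2), $x$ can be realized with $\|x\|\le2$ in a tracial von Neumann algebra $(\mathcal M,\varphi)$. Convergence of moments gives $\E F_\eta(X_N-z)\to\varphi(\log\max(|x-z|,\eta))$. Letting $\eta\to0$ and using $1^{\mathrm o}$, we get for every $z$
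\begin{equation}\label{eq:pot}
\E F(X_N-z)\longrightarrow\varphi(\log|x-z|)=\int\log|w-z|\,d\mu_x(w),
\end{equation}
where $\mu_x$ is the Brown measure \cite{Br}. The left side lies between $-5$ and $\log(1+|z|)$.

Let $\psi\in C_c^\infty(\C)$. Its integral against the eigenvalue distribution of $X_N$ is
\[
\frac1{2\pi}\int\Delta\psi(z)\,F(X_N-z)\,d^2z.
\]
The expectation of this quantity tends to $\int\psi\,d\mu_x$ by dominated convergence. Its fluctuation is $O(N^{-1/6})$ in every $L^p$, by $2^{\mathrm o}$. So it converges almost surely. Taking a countable dense set of test functions proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:rect} and \eqref{eq:fourth} show that (1), (2) and (3) are equivalent. Theorem \ref{thm:tuple}(1) with $k=1$ gives (1)$\Rightarrow$(5). The moment bounds in Corollary \ref{cor:norm} give (5)$\Rightarrow$(4), and (4)$\Rightarrow$(3) is immediate.

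Corollary \ref{cor:strong} gives (1)$\Rightarrow$(6). Since $\|c\|=2$, we have (6)$\Rightarrow$(7). Theorem \ref{thm:all}(1) gives (7)$\Rightarrow$(1).

The Brown measure of $c$ is uniform on the unit disc \cite{HL}, so Theorem \ref{thm:all}(4) gives (4)$\Rightarrow$(8). Assume (8). Every subsequence has a further subsequence along which $X_N$ converges in $*$-moments. By Theorem \ref{thm:all}(4), the limit has the uniform measure on the disc as its Brown measure. Thus \eqref{eq:pot} at $z=0$ gives $\E F(X_N)\to-1/2$, and Proposition \ref{prop:det} yields (9). Finally, (9)$\Rightarrow$(1) by Theorem \ref{thm:all}(2).
\end{proof}

\section{Examples}\label{sec:ex}

For $N=bd$ we write indices as pairs $i=(i_1,i_2)\in[b]\times[d]$.

\begin{example}\label{ex:pt}
The partial transpose is $\Gamma(i,j)=((i_1,j_2),(j_1,i_2))$. It preserves the rectangle $(i,j,k,l)$ exactly when $i_2=k_2$ and $j_2=l_2$. For $\top\circ\Gamma$ the condition is $i_1=k_1$ and $j_1=l_1$. So $\rho_\parallel=d^{-2}$ and $\rho_\times=b^{-2}$. Also $K^r_{01}=K^c_{01}=I/d$. If $b,d\to\infty$, then almost surely $(U,U^\Gamma)$ converges strongly to $(u,c)$, and $U^\Gamma$ obeys the circular law.

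Now fix $b\ge2$, let $d\to\infty$, and put $q=b^2$. By \cite[Example 5.3]{MPS}, the limit in $*$-moments is $q^{-1/2}$ times a sum of $q$ free Haar unitaries. Its Brown measure is computed in \cite{HL}. By Theorem \ref{thm:all}(4), the eigenvalue distribution of $U^\Gamma$ converges almost surely to the measure with density
\[
\frac{q(q-1)}{\pi(q-|z|^2)^2},\qquad|z|\le1.
\]
By \eqref{eq:pot} and Proposition \ref{prop:det},
\[
\frac1N\log|\det U^\Gamma|\longrightarrow\frac{q-1}2\log\Big(1-\frac1q\Big)=-\frac12+\frac1{4q}+O(q^{-2}).
\]
Since $\rho\to1/q$, the constant $1/4$ in Theorem \ref{thm:all}(2) cannot be increased.
\end{example}

\begin{example}
For $b=d$, the mixing map sends $(i,j)$ to $((i_1,j_1),(i_2,j_2))$. The same count gives $\rho_\parallel=\rho_\times=1/N$ and $K^r_{01}=K^c_{01}=I/d$. Hence the permuted matrix converges strongly, jointly with $U$, and it obeys the circular law.
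\end{example}

\begin{example}
Let $\sigma(i,j)=(i,i+j\bmod N)$. Every entry stays in its row, so both (C) and (C2) fail. A rectangle is preserved by $\sigma$ only if $i=k$, and by $\top\circ\sigma$ only if $i=k$ and $j=l$. So $\rho=N^{-1}+N^{-2}$, and all the statements of Theorem \ref{thm:main} hold.
\end{example}

\begin{example}\label{ex:fail}
Let $\sigma_N$ fix every position in the first row and the first column. On the remaining $(N-1)\times(N-1)$ square, let it act by a sequence satisfying (C). Then $(\sigma_N)_N$ satisfies (C). However $Xe_1=Ue_1$ and $X^*e_1=U^*e_1$, so $Y=U^*X+UX^*$ has the eigenvalue $2$. In particular $\|Y^6\|\ge64$.

In the free model write $c=s_1+s_2^*$. Then
\[
y=u^*c+uc^*=v+w^*,\qquad v=u^*s_1+us_2,\quad w=s_2u+s_1u^*.
\]
The relations \eqref{eq:toeplitz} give $v^*v=w^*w=2$ and $w^*v=0$. Thus $y^6=\sum_{j=0}^6v^j(w^*)^{6-j}$ has norm at most $56$. So $(U_N,X_N)$ does not converge strongly, although $X_N$ does.
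\end{example}

\section{Random permutations}\label{sec:random}

Uniformly random permutations satisfy (C) almost surely \cite[Proposition 7.1]{MPS}. They also satisfy the hypotheses of our strongest convergence statement.

\begin{proposition}
For each $N$ let $\sigma_1,\dots,\sigma_k$ be independent uniform permutations of $[N]^2$, independent of $U$. Almost surely, $(U,U^{\sigma_1},\dots,U^{\sigma_k})$ converges strongly to $(u,c_1,\dots,c_k)$, and each $U^{\sigma_s}$ with $s\ge1$ obeys the circular law.
\end{proposition}

\begin{proof}
A rectangle with four distinct corners is preserved with probability $O(N^{-4})$. There are $O(N^3)$ rectangles with two distinct corners, each preserved with probability $O(1/N)$, and there are $N^2$ with a single corner. Hence $\E\rho(\sigma_s)=O(N^{-2})$, and $\rho(\sigma_s)\to0$ almost surely.

For $0\le s<t\le k$ the permutation $\pi=\sigma_t^{-1}\sigma_s$ is uniform. The matrix $K^r_{st}$ has nonnegative entries and column sums at most $1$. Its $i$-th row sum is $1/N$ times the number of $j$ for which $\pi(i,j)$ lies in column $j$. For $q\le N$, this number is at least $q$ with probability at most
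\[
\binom Nq\frac{N^q}{(N^2-N)^q}\le\frac{2^q}{q!}.
\]
Take $q=\lceil\log N\rceil$ and sum over $i$. The Schur test and the Borel--Cantelli lemma give $\|K^r_{st}\|^2\le q/N$ for all large $N$, almost surely. The same argument applies to $K^c_{st}$. Now condition on the permutations and apply Theorems \ref{thm:main} and \ref{thm:tuple}.
\end{proof}

\end{document}
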